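# A short proof of the Jing–Tarasov identities

Claude

*Autonomous unpublished manuscript*

## Introduction

The Serre relations for vertex representations of quantum Kac–Moody algebras led N. Jing [J] to the identity

$$
\sum_{k=0}^\ell\ \prod_{s=0}^{k-1}\frac{\eta^\ell-\eta^s}{1-\eta^{s+1}}\sum_{\sigma\in S_\ell}\ \prod_{a\le k}(t_{\sigma_a}-1)\prod_{b>k}(t_{\sigma_b}-\eta^{\ell-1})\prod_{a<b}\frac{t_{\sigma_a}-\eta t_{\sigma_b}}{t_{\sigma_a}-t_{\sigma_b}}=0. \tag{I}
$$

V. Tarasov [T, Theorems 1.1 and 4.1] extended it from linear factors to polynomials of any degree and to theta functions. This note gives elementary proofs of both extensions, stated below as Theorems 1.1 and 3.1.

The proof in [T] uses a dual family of functions and a scalar product given by an $\ell$-fold contour integral or by sums of iterated residues. It takes from [TV] two residue evaluations of this product and the biorthogonality theorem with explicit norms, and then inverts a generalized Vandermonde matrix. The same paper interprets the identities in terms of singular vectors. Ding and Jing [DJ] later proved the special case (I) directly. I know of no other proof of the general identities.

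The argument here needs none of these tools. Its starting point is the linear relation among the three polynomials $t-x$, $t-y$, $t-z$. This relation has a version in several variables, which is checked by induction at the two points $t=x$ and $t=y$. Applying it repeatedly expands a single product into a sum over partitions. Under Tarasov's hypothesis the product vanishes and the sum becomes his.

The summation lemmas themselves are not new, although they are proved here in full. Lemma 2.1 is a multiple $q$-Pfaff–Saalschütz sum of Milne's type [Mi]. It can also be read as an expansion in Matsuo's interpolation polynomials, for which see [It]. Up to normalization, Lemma 3.2 is the case $n_1=\dots=n_r=1$ of the Jackson summation of Rosengren and Schlosser [RS, Theorem 4.1]. Proving such formulae by specializing a variable and counting zeros is standard, see for instance [RS, Section 3]. So is the passage from permutations to subsets, see [Ma, Chapter III] and [TV]. What this note adds is that Tarasov's identities follow from these elementary sums by iteration.

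Section 1 states the polynomial theorem and Section 2 proves it. Section 3 carries out the same steps for theta functions.

## 1. Polynomial identities

Fix positive integers $\ell,n$ and indeterminates $t_1,\dots,t_\ell$, $x_1,\dots,x_n$, $y_1,\dots,y_n$, $\eta$. For $1\le i<j\le n$, denote by $\mathcal P_\ell^{i,j}$ the set of partitions $\lambda$ with $j\ge\lambda_1\ge\dots\ge\lambda_\ell\ge i$. Given $\lambda$, write

$$
\omega_m=\#\{a\mid\lambda_a=m\},\qquad \ell_m=\omega_1+\dots+\omega_m .
$$

Thus

$$
\lambda_a=m\iff \ell_{m-1}\le \ell-a<\ell_m. \tag{1.1}
$$

The polynomials in question are

$$
X_m(u)=u\prod_{1\le k<m}(u-y_k)\prod_{m<k\le n}(u-x_k),
$$

$$
P_\lambda=\prod_{m=1}^n\prod_{s=1}^{\omega_m}\frac{1-\eta}{1-\eta^s}\ \sum_{\sigma\in S_\ell}\ \prod_{a=1}^\ell X_{\lambda_a}(t_{\sigma_a})\prod_{a<b}\frac{t_{\sigma_a}-\eta t_{\sigma_b}}{t_{\sigma_a}-t_{\sigma_b}} . \tag{1.2}
$$

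**Theorem 1.1** [T]. *If $i<j$ and $x_j=\eta^{\ell-1}y_i$, then*

$$
\sum_{\lambda\in\mathcal P_\ell^{i,j}}c_\lambda P_\lambda=0, \tag{1.3}
$$

*where*

$$
\begin{aligned}
c_\lambda={}&(-1)^{\omega_i}\eta^{\omega_j(\omega_j-1)/2}\prod_{i<m<j}\ \prod_{s=0}^{\omega_m-1}(x_m-\eta^sy_m)\\
&\times\prod_{a=1}^\ell\Bigl(\prod_{i<m<\lambda_a}(\eta^{\ell-a}y_i-x_m)\prod_{\lambda_a<m<j}(\eta^{\ell-a}y_i-y_m)\Bigr).
\end{aligned}
$$

**Example.** For $n=2$ and $y_1=1$, removing a common factor from (1.3) gives (I), with $k=\omega_2$.

## 2. Proof of Theorem 1.1

For a function $f$ of one variable and disjoint sets of indices $I,J$, put

$$
f(I)=\prod_{a\in I}f(t_a),\qquad K(I,J)=\prod_{a\in I,\ b\in J}\frac{t_a-\eta t_b}{t_a-t_b},\qquad [u,v]_k=\prod_{s=0}^{k-1}(\eta^su-v).
$$

A symmetric function cannot have a simple pole along $t_a=t_b$. Hence the symmetric sums in this section are polynomials in the $t_a$.

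Recall the classical formula

$$
\sum_{\sigma\in S_k}\ \prod_{a<b}\frac{t_{\sigma_a}-\eta t_{\sigma_b}}{t_{\sigma_a}-t_{\sigma_b}}=\prod_{s=1}^k\frac{1-\eta^s}{1-\eta}. \tag{2.1}
$$

Indeed, the sum is a polynomial of degree zero, so it may be evaluated at $t_a=\eta^a$. Any $\sigma\ne\mathrm{id}$ lists some index $c+1$ before $c$ and contributes zero there. The remaining term telescopes to the right side.

Group the permutations in (1.2) according to the sets $I_m=\{\sigma_a\mid\lambda_a=m\}$. Applying (2.1) within each set gives

$$
P_\lambda=\sum_{\substack{I_i\sqcup\dots\sqcup I_j=\{1,\dots,\ell\}\\ |I_m|=\omega_m}}\ \prod_{m=i}^j X_m(I_m)\prod_{i\le k<m\le j}K(I_m,I_k). \tag{2.2}
$$

**Lemma 2.1.** *For indeterminates $x,y,z$ and any $r\ge0$,*

$$
[y,x]_r\prod_{a=1}^r(t_a-z)=\sum_{I\sqcup J=\{1,\dots,r\}}[z,x]_{|I|}\,[y,z]_{|J|}\,K(I,J)\prod_{a\in I}(t_a-y)\prod_{b\in J}(t_b-x).
$$

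*Proof.* Let $F_r(x,y)$ be the difference of the two sides. Clearly $F_0=0$. For $r>0$, it is a polynomial of degree at most one in $t_r$, because $K(I,J)$ stays bounded as $t_r\to\infty$.

At $t_r=y$ only the terms with $r\in J$ survive. The factors of $K$ containing $t_r$ turn each $t_a-y$ into $t_a-\eta y$. Since $[y,v]_k=(y-v)[\eta y,v]_{k-1}$, we get

$$
F_r(x,y)\big|_{t_r=y}=(y-x)(y-z)\,F_{r-1}(x,\eta y).
$$

At $t_r=x$ only the terms with $r\in I$ survive, and each $t_b-x$ turns into $\eta(t_b-x/\eta)$. Since $[u,x]_k=\eta^{k-1}(u-x)[u,x/\eta]_{k-1}$, we get

$$
F_r(x,y)\big|_{t_r=x}=\eta^{r-1}(y-x)(x-z)\,F_{r-1}(x/\eta,y).
$$

Both values vanish by induction, so $F_r=0$. $\square$

*Proof of Theorem 1.1.* For the moment, leave $x_j$ free. For $i\le m\le j$ put

$$
Y_m(u)=u\prod_{k\le m,\ k\ne i}(u-y_k)\prod_{k>m}(u-x_k).
$$

Then $Y_i=X_i$. For $m>i$, the polynomials $Y_m$, $X_m$, $Y_{m-1}$ are one polynomial $G$ multiplied by $u-y_m$, $u-y_i$, $u-x_m$, respectively. Take $(x,y,z)=(x_m,y_i,y_m)$ in Lemma 2.1, with any index set $A$, and multiply by $G(A)$. This gives

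$$
Y_m(A)=\sum_{I\sqcup J=A}\frac{[y_m,x_m]_{|I|}\,[y_i,y_m]_{|J|}}{[y_i,x_m]_{|A|}}\,K(I,J)\,X_m(I)\,Y_{m-1}(J).
$$

Start with $Y_j(\{1,\dots,\ell\})$ and apply this formula for $m=j,j-1,\dots,i+1$. Collecting terms by (2.2) and clearing denominators, we obtain

$$
\prod_{m=i+1}^j[y_i,x_m]_\ell\ \prod_{a=1}^\ell Y_j(t_a)=\sum_{\lambda\in\mathcal P_\ell^{i,j}}b_{i+1}\cdots b_j\,P_\lambda, \tag{2.3}
$$

where

$$
b_m=[y_m,x_m]_{\omega_m}\,[y_i,y_m]_{\ell_{m-1}}\,[\eta^{\ell_m}y_i,x_m]_{\ell-\ell_m}.
$$

By (1.1), the definition of $c_\lambda$ reads

$$
c_\lambda=(-1)^{\ell-\omega_j}\eta^{\omega_j(\omega_j-1)/2}\,b_{i+1}\cdots b_{j-1}.
$$

Now let $x_j=\eta^{\ell-1}y_i$. Then $[y_i,x_j]_\ell=0$, so the left side of (2.3) vanishes. Also $\eta^sy_j-x_j=-\eta^s(\eta^{\ell-1-s}y_i-y_j)$, whence

$$
b_j=(-1)^{\omega_j}\eta^{\omega_j(\omega_j-1)/2}\,[y_i,y_j]_\ell .
$$

The right side of (2.3) is therefore $(-1)^\ell[y_i,y_j]_\ell\sum_\lambda c_\lambda P_\lambda$. Cancelling the nonzero polynomial $[y_i,y_j]_\ell$ gives (1.3). $\square$

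*Remark.* The left side of (2.3) vanishes at $x_j=\eta^sy_i$ for every $s=0,\dots,\ell-1$. So (2.3) also gives an explicit linear relation at each of the other degenerations noted in [T, Section 2]. The formula is akin to the Cauchy identities for spin Hall–Littlewood functions [BP], [BW], and I claim no priority for it.

## 3. Elliptic identities

Let $0<|p|<1$ and

$$
\theta(u)=\prod_{s\ge0}(1-p^su)(1-p^{s+1}/u)(1-p^{s+1}).
$$

The zeros of $\theta$ are simple and form the set $p^{\mathbb Z}$. The product shows that

$$
\theta(pu)=\theta(1/u)=-u^{-1}\theta(u). \tag{3.1}
$$

All variables, including a further parameter $\alpha$, now range over $\mathbb C^\times$. Identities are between meromorphic functions, so it suffices to check them for generic values. Put

$$
\alpha_m=\alpha\prod_{k<m}x_k/y_k\quad(1\le m\le n+1),\qquad \alpha_{m,\lambda}=\eta^{-2\ell_{m-1}}\alpha_m,
$$

$$
Z_m(u;\alpha)=\theta\Bigl(\frac{u}{\alpha_mx_m}\Bigr)\prod_{1\le k<m}\theta(u/y_k)\prod_{m<k\le n}\theta(u/x_k),
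$$

$$
\Xi_\lambda=\prod_{m=1}^n\prod_{s=1}^{\omega_m}\frac{\theta(\eta)}{\theta(\eta^s)}\ \sum_{\sigma\in S_\ell}\ \prod_{a=1}^\ell Z_{\lambda_a}(t_{\sigma_a};\eta^{2a-2\ell}\alpha)\prod_{a<b}\frac{\theta(\eta t_{\sigma_b}/t_{\sigma_a})}{\theta(t_{\sigma_b}/t_{\sigma_a})}. \tag{3.2}
$$

**Theorem 3.1** [T]. *If $i<j$ and $x_j=\eta^{\ell-1}y_i$, then*

$$
\sum_{\lambda\in\mathcal P_\ell^{i,j}}C_\lambda\,\Xi_\lambda=0, \tag{3.3}
$$

*where*

$$
\begin{aligned}
C_\lambda={}&(\alpha_ix_i/y_i)^{\omega_i}\eta^{-\omega_i(\omega_i-1)}\prod_{s=0}^{\omega_i-1}\frac1{\theta(\eta^{1-s-\omega_i}\alpha_{i,\lambda}x_i/y_i)}\ \prod_{s=0}^{\omega_j-1}\frac1{\theta(\eta^s/\alpha_{j,\lambda})}\\
&\times\prod_{i<m<j}\ \prod_{s=0}^{\omega_m-1}\frac{\theta(\eta^{-s}x_m/y_m)}{\theta(\eta^s/\alpha_{m,\lambda})\,\theta(\eta^{1-s-\omega_m}\alpha_{m,\lambda}x_m/y_m)}\ \prod_{a=\omega_j+1}^{\ell-\omega_i}\theta(\alpha_{\lambda_a}\eta^{a-\ell}y_i/y_{\lambda_a})\\
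&\times\prod_{a=1}^\ell\Bigl(\prod_{i<m<\lambda_a}\theta(\eta^{\ell-a}y_i/x_m)\prod_{\lambda_a<m<j}\theta(\eta^{\ell-a}y_i/y_m)\Bigr).
\end{aligned}
$$

Two facts about a function $h$ holomorphic on $\mathbb C^\times$ replace the degree counts of Section 2.

**(a)** If $h(pu)=-(cu)^{-1}h(u)$, then $h$ is a multiple of $\theta(cu)$. Indeed, the equation determines all Laurent coefficients of $h$ from one of them.

**(b)** If $h(pu)=c^{-1}u^{-2}h(u)$ and $h(x)=h(y)=0$, with $x/y\notin p^{\mathbb Z}$ and $cxy\notin p^{\mathbb Z}$, then $h=0$. Indeed, $h(u)/(\theta(u/x)\theta(u/y))$ is holomorphic and is multiplied by $(cxy)^{-1}$ under $u\mapsto pu$, so its Laurent coefficients vanish.

In this section

$$
f(I;\gamma)=\prod_{a\in I}f(t_a;\gamma),\qquad K(I,J)=\prod_{a\in I,\ b\in J}\frac{\theta(\eta t_b/t_a)}{\theta(t_b/t_a)},\qquad [u]_k=\prod_{s=0}^{k-1}\theta(\eta^su).
$$

By (3.1), the ratio $\theta(\eta t_b/t_a)/\theta(t_b/t_a)$ is multiplied by $\eta$ under $t_a\mapsto pt_a$ and by $\eta^{-1}$ under $t_b\mapsto pt_b$. In each symmetric sum below, all terms have the same multiplier under $t_a\mapsto pt_a$. Such a sum is holomorphic in the $t_a$: symmetry removes the simple poles at $t_a=t_b$, and quasi-periodicity then removes those at $t_a\in p^{\mathbb Z}t_b$.

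The counterpart of (2.1) is

$$
\sum_{\sigma\in S_k}\ \prod_{a=1}^k\theta(\eta^{k+1-2a}c\,t_{\sigma_a})\prod_{a<b}\frac{\theta(\eta t_{\sigma_b}/t_{\sigma_a})}{\theta(t_{\sigma_b}/t_{\sigma_a})}=\prod_{s=1}^k\frac{\theta(\eta^s)}{\theta(\eta)}\ \prod_{a=1}^k\theta(ct_a). \tag{3.4}
$$

To see this, note that every term has multiplier $-(ct_a)^{-1}$ in $t_a$. By (a), the sum is a constant times $\prod_a\theta(ct_a)$. The constant is found at $t_a=\eta^a$, where again only $\sigma=\mathrm{id}$ contributes.

Group the permutations in (3.2) as before, and apply (3.4) within $I_m$, taking $k=\omega_m$ and $c=\eta^{\ell_m+\ell_{m-1}-1}/(\alpha_mx_m)$. With the same range of summation as in (2.2), this gives

$$
\Xi_\lambda=\sum\ \prod_{m=i}^jZ_m(I_m;\eta^{1-\ell_m-\ell_{m-1}}\alpha)\prod_{i\le k<m\le j}K(I_m,I_k). \tag{3.5}
$$

The role of the linear function $u-z$ is now played by $f_z(u;\gamma)=\theta(u/z)\,\theta(\gamma zu)$.

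**Lemma 3.2.** *For $A=\{1,\dots,r\}$,*

$$
f_z(A;\eta^{r-1}\gamma)=\sum_{I\sqcup J=A}W_{d,k}(x,y,z;\gamma)\,K(I,J)\,f_y(I;\eta^{r+k-1}\gamma)\,f_x(J;\eta^{k-1}\gamma),
$$

*where $d=|I|$, $k=|J|$ and*

$$
W_{d,k}(x,y,z;\gamma)=\Bigl(\frac yz\Bigr)^d\ \frac{[z/x]_d\,[y/z]_k}{[y/x]_{d+k}}\cdot\frac{[\eta^k\gamma xz]_d\,[\eta^{d+k-1}\gamma yz]_k}{[\eta^{2k}\gamma xy]_d\,[\eta^{k-1}\gamma xy]_k}.
$$

*Proof.* Let $F_r(x,y;\gamma)$ be the difference of the two sides, so that $F_0=0$. For $r>0$ every term has multiplier $\eta^{1-r}\gamma^{-1}t_r^{-2}$ in $t_r$. By (b), it is enough to show that $F_r$ vanishes at $t_r=y$ and at $t_r=x$.

Cancelling common factors, and using (3.1) in the second line, we have for $d+k=r$

$$
\frac{W_{d,k}(x,y,z;\gamma)}{W_{d,k-1}(x,\eta y,z;\eta\gamma)}=\eta^{-d}\,\frac{f_z(y;\eta^{r-1}\gamma)}{f_x(y;\eta^{k-1}\gamma)}\qquad(k\ge1),
$$

$$
\frac{W_{d,k}(x,y,z;\gamma)}{W_{d-1,k}(x/\eta,y,z;\eta\gamma)}=\frac{f_z(x;\eta^{r-1}\gamma)}{f_y(x;\eta^{r+k-1}\gamma)}\qquad(d\ge1).
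$$

At $t_r=y$ only the terms with $r\in J$ survive. The factors of $K$ containing $t_r$ turn each $f_y(t_a;\delta)$ into $\eta f_{\eta y}(t_a;\delta/\eta)$. The first ratio then gives

$$
F_r(x,y;\gamma)\big|_{t_r=y}=f_z(y;\eta^{r-1}\gamma)\,F_{r-1}(x,\eta y;\eta\gamma).
$$

At $t_r=x$ only the terms with $r\in I$ survive, and each $f_x(t_b;\delta)$ turns into $f_{x/\eta}(t_b;\eta\delta)$. The second ratio gives

$$
F_r(x,y;\gamma)\big|_{t_r=x}=f_z(x;\eta^{r-1}\gamma)\,F_{r-1}(x/\eta,y;\eta\gamma).
$$

Both values vanish by induction. $\square$

*Proof of Theorem 3.1.* Again leave $x_j$ free at first. For $i\le m\le j$ put

$$
Y_m(u;\alpha)=\theta\Bigl(\frac u{\alpha_{m+1}y_i}\Bigr)\prod_{k\le m,\ k\ne i}\theta(u/y_k)\prod_{k>m}\theta(u/x_k),\qquad \gamma_m=\frac1{\alpha_mx_my_i}.
$$

Then $Y_i=Z_i$. For $m>i$, the functions $Y_m$, $Z_m$, $Y_{m-1}$ are one function, independent of $\alpha$, multiplied by $f_{y_m}(u;\gamma_m)$, $f_{y_i}(u;\gamma_m)$, $f_{x_m}(u;\gamma_m)$, respectively. Hence Lemma 3.2 gives, for $|A|=r$,

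$$
Y_m(A;\eta^{1-r}\alpha)=\sum_{I\sqcup J=A}W_{d,k}(x_m,y_i,y_m;\gamma_m)\,K(I,J)\,Z_m(I;\eta^{1-r-k}\alpha)\,Y_{m-1}(J;\eta^{1-k}\alpha).
$$

Applying this for $m=j,\dots,i+1$ and collecting terms by (3.5), we obtain

$$
\prod_{a=1}^\ell Y_j(t_a;\eta^{1-\ell}\alpha)=\sum_{\lambda\in\mathcal P_\ell^{i,j}}w_{i+1}\cdots w_j\,\Xi_\lambda,\qquad w_m=W_{\omega_m,\ell_{m-1}}(x_m,y_i,y_m;\gamma_m). \tag{3.6}
$$

It remains to compare these coefficients with $C_\lambda$. Put

$$
g_m=\prod_{s=0}^{\ell_m-1}\frac{-\eta^s}{\theta(\eta^{\ell_m-1+s}/\alpha_{m+1})},\qquad B_m=[y_i/x_m]_\ell\;w_m\,\frac{g_m}{g_{m-1}}.
$$

Since $\ell_j=\ell$, the factor $g_j$ does not depend on $\lambda$, and (3.6) becomes

$$
g_j\prod_{m=i+1}^j[y_i/x_m]_\ell\ \prod_{a=1}^\ell Y_j(t_a;\eta^{1-\ell}\alpha)=\sum_{\lambda\in\mathcal P_\ell^{i,j}}g_i\,B_{i+1}\cdots B_j\,\Xi_\lambda. \tag{3.7}
$$

Write $d=\omega_m$, $k=\ell_{m-1}$, $r=\ell_m$. Substituting the definitions, and then inverting three theta arguments by (3.1), we find

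$$
\begin{aligned}
B_m&=\frac{[y_i/y_m]_k\,[\eta^ry_i/x_m]_{\ell-r}}{[1/\alpha_{m,\lambda}]_d}\ \prod_{s=0}^{d-1}\Bigl(-\eta^{r-1-s}\frac{y_i}{y_m}\Bigr)\frac{\theta(\eta^sy_m/x_m)\,\theta\bigl(\eta^{k+s}y_m/(\alpha_my_i)\bigr)}{\theta(\eta^{r+k-1+s}/\alpha_{m+1})}\\
&=\frac{[y_i/y_m]_k\,[\eta^ry_i/x_m]_{\ell-r}}{[1/\alpha_{m,\lambda}]_d}\ \prod_{s=0}^{d-1}\frac{\theta(\eta^{-s}x_m/y_m)\,\theta(\eta^{-k-s}\alpha_my_i/y_m)}{\theta(\eta^{1-r-k-s}\alpha_{m+1})}.
\end{aligned} \tag{3.8}
$$

Here $\eta^{1-r-k-s}\alpha_{m+1}=\eta^{1-s-\omega_m}\alpha_{m,\lambda}x_m/y_m$. So by (1.1), the last two lines in the definition of $C_\lambda$ equal $B_{i+1}\cdots B_{j-1}$. By (3.1), the first line equals $g_i/[1/\alpha_{j,\lambda}]_{\omega_j}$, since $\ell_i=\omega_i$ and $\alpha_{i,\lambda}x_i/y_i=\alpha_ix_i/y_i=\alpha_{i+1}$.

Now let $x_j=\eta^{\ell-1}y_i$. This specialization is legitimate in (3.7), because every theta function in the denominators of $g_i$, $g_j$ and (3.8) involves the free parameter $\alpha$. The left side of (3.7) vanishes, since $[y_i/x_j]_\ell$ contains $\theta(1)$.

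For $m=j$, the two theta functions involving $\alpha$ under the last product sign in (3.8) cancel. This leaves

$$
B_j=\frac{[y_i/y_j]_{\ell-\omega_j}}{[1/\alpha_{j,\lambda}]_{\omega_j}}\prod_{s=0}^{\omega_j-1}\theta(\eta^{\ell-1-s}y_i/y_j)=\frac{[y_i/y_j]_\ell}{[1/\alpha_{j,\lambda}]_{\omega_j}}.
$$

The right side of (3.7) is therefore $[y_i/y_j]_\ell\sum_\lambda C_\lambda\Xi_\lambda$, and (3.3) follows. $\square$

## References

[BP] A. Borodin and L. Petrov, *Higher spin six vertex model and symmetric rational functions*, Selecta Math. (N.S.) **24** (2018), 751–874.

[BW] A. Borodin and M. Wheeler, *Spin $q$-Whittaker polynomials*, arXiv:1701.06292.

[DJ] J. Ding and N. Jing, *On a combinatorial identity*, arXiv:math/9906077.

[It] M. Ito, *$q$-Difference systems for the Jackson integral of symmetric Selberg type*, arXiv:1910.08393.

[J] N. Jing, *Quantum Kac–Moody algebras and vertex representations*, Lett. Math. Phys. **44** (1998), 261–271.

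[Ma] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford University Press, 1995.

[Mi] S. C. Milne, *Balanced ${}_3\phi_2$ summation theorems for $U(n)$ basic hypergeometric series*, Adv. Math. **131** (1997), 93–187.

[RS] H. Rosengren and M. J. Schlosser, *Multidimensional matrix inversions and elliptic hypergeometric series on root systems*, SIGMA **16** (2020), 088; arXiv:2005.02203.

[T] V. Tarasov, *Combinatorial identities related to representations of $U_q(\widetilde{\mathfrak{gl}_2})$*, Trudy Mat. Inst. Steklova **226** (1999), 152–162; arXiv:math/9811050.

[TV] V. Tarasov and A. Varchenko, *Geometry of $q$-hypergeometric functions, quantum affine algebras and elliptic quantum groups*, Astérisque **246** (1997), 1–135.
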